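\documentclass[11pt,a4paper]{article}

\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
}

\def\RR{\mathbb{R}}
\def\SSd{\mathbb{S}^d}
\def\ZZ{\mathbb{Z}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathscr{H}}
\def\dint{\textup{d}}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{\bfseries A short proof of the $f$-vector formula for weighted faces in random great hypersphere tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The formula of Kabluchko and Th\"ale for the expected $f$-vector of the weighted typical spherical $k$-face of an isotropic great hypersphere tessellation is given a short and direct proof. Polar coordinates show that each expected spherical intrinsic volume is an explicit integral times a constant which does not depend on the number of hyperspheres. The constants are identified from the fact that the intrinsic volumes add up to one, and the face numbers follow from the spherical Crofton formula. Neither beta$'$ polytopes nor their internal angles are needed.
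\end{abstract}

\section{Introduction}

Independent uniform great hyperspheres $S_1,\ldots,S_n$ cut the unit sphere $\SSd\subset\RR^{d+1}$ into spherical polytopes. If one of these cells is selected with equal probabilities, its expected face numbers can be found by counting \cite{CoverEfron,HugSchneider}. The problem is harder for the cell $W_{n,d}$ which covers a uniform random point and, more generally, for the $k$-face $W_{n,d}^{(k)}$ which is selected with probability proportional to its $k$-dimensional content. Kabluchko and Th\"ale \cite[Theorem 5.1]{KT} expressed the expected $f$-vector of $W_{n,d}^{(k)}$ through two arrays of numbers, $A[m,\ell]$ and $B\{m,\ell\}$. Their formulas for the Querma\ss integrals, intrinsic volumes, statistical dimensions and intersection probabilities of weighted spherical faces all rest on this theorem. The purpose of this note is to give it a short proof, for the full range of parameters, see Theorem \ref{thm:fVector}.

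The proof in \cite{KT} passes by polarity to the convex hull of random points on a half-sphere and quotes its expected $f$-vector from Kabluchko \cite[Theorem 2.2]{KZero}. That result depends on the theory of beta$'$ polytopes of Kabluchko, Th\"ale and Zaporozhets \cite{KTZ}. There, projection properties and a canonical decomposition of Ruben--Miles type are used to compute expected external angles and to write the face numbers in terms of these and of the expected internal angles of beta$'$ simplices. In \cite{KZero} the internal angles are characterized by a system of Gauss--Bonnet relations, which is then solved with the help of combinatorial identities. A solution for general parameters by complex integrals was given in \cite{KAngles}, and equivalent forms of the resulting formulas were derived algebraically in \cite{KFaces}. We know of no earlier proof that avoids this theory. The recent work \cite{GKT} on spaces of constant curvature also takes known face numbers as its input when it determines the intrinsic volumes of the hyperbolic zero cell.

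We go in the opposite direction and begin with the intrinsic volumes. The external angle of $W_{n,d}$ at a boundary point depends on the \textit{direction} in which the selecting point is seen from there. The probability that the other hyperspheres do not separate the two points depends on their \textit{distance}. Direction and distance are independent, so the dependence of the expected intrinsic volumes on $n$ is explicit, and only $d+1$ constants remain unknown. For $n=0,1,\ldots,d$ the intrinsic volumes of orders $0,\ldots,d$ add up to one. These $d+1$ equations say that the constants are the coefficients of the reciprocal of an elementary Laplace transform, and this is the array $A$. Apart from this normalization, the only result we quote is the classical spherical Crofton formula. No angle has to be computed by integration, and no Blaschke--Petkantschin formula is used. Unlike the method of \cite{KTZ,KAngles}, the argument is tailored to great hyperspheres and makes no claim about general beta$'$ polytopes.

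Several ingredients have precedents. The idea of recovering unknown mean angles from a triangular system of angle relations is Kabluchko's \cite{KZero}, although the angles and the relation used here are different. Our independence argument is an elementary relative of the canonical decomposition in \cite{KTZ}. For functionals of the facets of the polar polytope, which correspond to the case $j=d$ of Proposition \ref{prop:Factor}, a factorization was obtained by B\'ar\'any, Hug, Reitzner and Schneider \cite{BHRS}. Total face contents, without the angle weights, were treated by Hug and Schneider \cite{HugSchneider}, following ideas of Miles. The reduction to $k=d$ comes from \cite{KT}, the Efron-type identity from \cite{HugSchneider,KMTT}, and the algebraic identities for $A$ and $B$ appear in \cite{KZero,KFaces}. What we need of these is proved below.

\medspace

Section \ref{sec:Setup} fixes the notation and reduces the problem to cells. The independence argument is the content of Section \ref{sec:Factor}. In Section \ref{sec:Explicit} we identify the constants and deduce first the expected intrinsic volumes and then the expected $f$-vector.

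\section{Great hypersphere tessellations and their weighted faces}\label{sec:Setup}

\subsection{Preliminaries}

\paragraph{Spherical polytopes.} Let $d\geq 1$. We write $\cH^\ell$ for the $\ell$-dimensional Hausdorff measure and put $\omega_{\ell+1}=\cH^\ell(\mathbb{S}^\ell)$. A \textit{spherical polytope} is a set $P=C\cap\SSd$ with a polyhedral cone $C\neq\{0\}$, which may contain lines. Its $\ell$-faces are the intersections of $\SSd$ with the $(\ell+1)$-dimensional faces of $C$. They form the set $\cF_\ell(P)$, and their number is $f_\ell(P)$. The polar cone is $C^\circ=\{y:\langle x,y\rangle\leq 0\text{ for all }x\in C\}$, and the normal cone of $P$ at a face $F$ is $C^\circ\cap F^\perp$. The \textit{solid angle} $\alpha(N)$ of a cone $N$ is the probability that a standard Gaussian vector in the linear hull of $N$ belongs to $N$. In particular, $\alpha(\{0\})=1$.

\paragraph{Spherical intrinsic volumes.} These are given by
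\begin{equation}\label{eq:DefV}
v_\ell(P)=\sum_{F\in\cF_\ell(P)}\frac{\cH^\ell(F)}{\omega_{\ell+1}}\,\alpha(C^\circ\cap F^\perp),\qquad \ell\in\{0,1,\ldots,d\},
\end{equation}
and by $v_\ell(P)=0$ for $\ell>d$. They do not change if $P$ is embedded into a sphere of higher dimension. We also put $v_{-1}(P)=\cH^d(C^\circ\cap\SSd)/\omega_{d+1}$. Two classical facts about a fixed spherical polytope $P$ will be used. The first is
\begin{equation}\label{eq:SumOne}
v_{-1}(P)+v_0(P)+\ldots+v_d(P)=1,
\end{equation}
see \cite[Theorem 6.5.5]{SW}. It expresses that the point of $C$ nearest to a Gaussian vector lies in the relative interior of exactly one face. The second is the \textit{spherical Crofton formula}. If $P$ is not a great subsphere and $L$ is a uniform random great subsphere of dimension $d-j$, where $j\in\{1,\ldots,d\}$, then
\begin{equation}\label{eq:Crofton}
\bP(P\cap L\neq\varnothing)=2\sum_{s\geq 0}v_{j+2s}(P),
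\end{equation}
see \cite[Equation (6.63)]{SW} or \cite[Section 2]{HugSchneider}.

\subsection{Weighted typical cells and faces}

Let $S_1,S_2,\ldots$ be independent uniform great hyperspheres of $\SSd$, and let $V$ be an independent uniform point of $\SSd$. Denote by $u_i$ the unit normal of $S_i$ with $\langle u_i,V\rangle<0$. For $n\geq 0$, the \textit{weighted typical cell} is
$$
W_{n,d}=\{x\in\SSd:\langle u_i,x\rangle\leq 0\text{ for }i=1,\ldots,n\}.
$$
The associated polar cone is the positive hull $\pos\{u_1,\ldots,u_n\}$, where $\pos\varnothing=\{0\}$. For $I\subseteq\{1,\ldots,n\}$ put $S_I=\bigcap_{i\in I}S_i$, with $S_\varnothing=\SSd$. Almost surely, any $d+1$ or fewer of the normals are linearly independent. Hence, for $|I|=j\leq d$, the set $W_{n,d}\cap S_I$ is either empty or a $(d-j)$-face of $W_{n,d}$ with normal cone $\pos\{u_i:i\in I\}$, and every $(d-j)$-face arises from exactly one such $I$.

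Now let $k\in\{0,1,\ldots,d\}$ and $n\geq d-k$. The $k$-skeleton of the tessellation generated by $S_1,\ldots,S_n$ is the union of the subspheres $S_I$ with $|I|=d-k$. Select a point on it according to the normalized measure $\cH^k$. The almost surely unique $k$-face of the tessellation containing this point is the \textit{weighted typical spherical $k$-face} $W_{n,d}^{(k)}$. The following reduction is contained in \cite[Section 3.1]{KT}.

\begin{proposition}\label{prop:Section}
Let $k\in\{1,\ldots,d\}$ and $n\geq d-k$. Up to an isometry, $W_{n,d}^{(k)}$ has the same distribution as $W_{n-d+k,k}$.
\end{proposition}
\begin{proof}
The subspheres $S_I$ forming the skeleton have equal measure and overlap only in null sets. The point can thus be selected by choosing first $I$ uniformly and then a uniform point of $S_I$. By exchangeability, $I$ may be fixed. The selected face is the cell containing this point in the tessellation of $S_I$ by the $n-d+k$ traces $S_i\cap S_I$, $i\notin I$. Given $S_I$, these traces are independent of each other and of the point. Their distribution is invariant under the rotations of $S_I$, so they are uniform great hyperspheres of $S_I$.
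\end{proof}

\section{Probabilistic interpretation of the intrinsic volumes}\label{sec:Factor}

The next result is the key step. For $j\in\{0,1,\ldots,d\}$ we put
$$
\Gamma_j=\alpha(\pos\{u_1,\ldots,u_j\}).
$$
All that matters about this random angle is that its definition does not involve $n$.

\begin{proposition}\label{prop:Factor}
Let $d\geq 1$, $j\in\{0,1,\ldots,d\}$ and $n\geq j$. Then
$$
\bE v_{d-j}(W_{n,d})=\binom{n}{j}\,\bE\Gamma_j\;\bE\Big[\Big(1-\frac{\Theta}{\pi}\Big)^{n-j}\Big],
$$
where $\Theta$ has a density proportional to $(\sin\theta)^{d-1}$ on $(0,\pi)$.
\end{proposition}
\begin{proof}
Given $S_1,\ldots,S_j$, let $X$ be a uniform point of $S_{\{1,\ldots,j\}}$, chosen independently of $V$ and of the other hyperspheres. By \eqref{eq:DefV}, the description of the faces of $W_{n,d}$ and exchangeability,
$$
\bE v_{d-j}(W_{n,d})=\binom{n}{j}\,\bE\big[\Gamma_j\,{\bf 1}\{X\in W_{n,d}\}\big].
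$$
Let $\Theta$ be the geodesic distance between $X$ and $V$. We have $X\in W_{n,d}$ if and only if none of $S_{j+1},\ldots,S_n$ separates $X$ from $V$. A uniform great hypersphere meets the great circle through $X$ and $V$ in a uniform pair of antipodal points, and hence separates $X$ from $V$ with probability $\Theta/\pi$. Conditioning on $S_1,\ldots,S_j,X,V$, we obtain
\begin{equation}\label{eq:BeforeIndependence}
\bE v_{d-j}(W_{n,d})=\binom{n}{j}\,\bE\Big[\Gamma_j\Big(1-\frac{\Theta}{\pi}\Big)^{n-j}\Big].
\end{equation}

Now write $V$ in polar coordinates around $X$, that is,
$$
V=(\cos\Theta)X+(\sin\Theta)Y,\qquad Y\in\SSd\cap X^\perp.
$$
Given $S_1,\ldots,S_j,X$, the point $V$ is uniform on $\SSd$. Therefore $\Theta$ has the stated density and is independent of $(S_1,\ldots,S_j,X,Y)$. For $i\leq j$ we have $X\in S_i$, and so
$$
\langle u_i,V\rangle=(\sin\Theta)\,\langle u_i,Y\rangle.
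$$
Thus $u_i$ is the unit normal of $S_i$ with $\langle u_i,Y\rangle<0$. It follows that $\Gamma_j$ is a function of $(S_1,\ldots,S_j,Y)$. It is therefore independent of $\Theta$, and the expectation in \eqref{eq:BeforeIndependence} factorizes.
\end{proof}

\section{Explicit formulas}\label{sec:Explicit}

\subsection{The arrays $A$ and $B$}

We use the notation of \cite{KZero,KT}. Let $Q_0(x)=Q_1(x)=1$ and $Q_k(x)=(1+(k-1)^2x^2)Q_{k-2}(x)$ for $k\geq 2$. For $k\geq 0$ and $\ell\in\ZZ$ define
$$
A[k,\ell]=\begin{cases}
[x^\ell]\,Q_k(x) &:\ \ell\text{ even}\\
[x^\ell]\big(\tanh(\frac{\pi}{2x})\,Q_k(x)\big) &:\ \ell\text{ odd},\ k\text{ even}\\
[x^\ell]\big(\coth(\frac{\pi}{2x})\,Q_k(x)\big) &:\ \ell\text{ odd},\ k\text{ odd},
\end{cases}
$$
where $[x^\ell]$ extracts the coefficient of $x^\ell$ from the Laurent expansion at infinity. In particular, $A[k,\ell]=0$ for $\ell>k$, and $A[1,1]=2/\pi$. Further, let
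$$
B\{m,k\}=\frac{1}{(k-1)!\,(m-k)!}\int_0^\pi(\sin x)^{k-1}x^{m-k}\,\dint x,\qquad 1\leq k\leq m,
$$
as well as $B\{m,k\}=0$ for $0\leq m<k$ and $B\{m,0\}=\pi^m/m!$ for $m\geq 1$. It is convenient to add the value $B\{0,0\}=2$. For small $t\neq 0$ we consider the generating functions
$$
\cA_k(t)=\sum_{\ell\leq k}A[k,\ell]\,t^{-\ell}\qquad\text{and}\qquad\cB_k(t)=\sum_{m\geq k}B\{m,k\}\,t^m.
$$

\begin{proposition}\label{prop:GF}
For all $k\geq 0$ one has that
$$
\cA_k(t)=\frac{2e^{\pi t}\,Q_k(1/t)}{e^{\pi t}+(-1)^k}\qquad\text{and}\qquad\cB_k(t)=\frac{e^{\pi t}+(-1)^k}{Q_k(1/t)}.
$$
\end{proposition}
\begin{proof}
The polynomial $Q_k$ is even, while $\tanh$ and $\coth$ are odd. So $\cA_k(t)/Q_k(1/t)$ equals $1+\tanh(\pi t/2)$ for even $k$ and $1+\coth(\pi t/2)$ for odd $k$. This is the first formula. The second one holds for $k=0$ by definition. For $k\geq 1$, summation under the integral sign gives
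$$
\cB_k(t)=\frac{t^k}{(k-1)!}\int_0^\pi e^{tx}(\sin x)^{k-1}\,\dint x.
$$
Thus $\cB_1(t)=e^{\pi t}-1$ and $\cB_2(t)=(e^{\pi t}+1)/(1+t^{-2})$, as claimed. For $k\geq 3$ we integrate by parts twice. The boundary terms vanish, and
$$
(\sin^{k-1})''=(k-1)(k-2)\sin^{k-3}-(k-1)^2\sin^{k-1}
$$
yields $(1+(k-1)^2t^{-2})\,\cB_k(t)=\cB_{k-2}(t)$. The claim follows by induction.
\end{proof}

In particular, $\cA_k(t)\cB_k(t)=2e^{\pi t}$. Comparing the coefficients of $t^n$ we get
\begin{equation}\label{eq:Convolution}
\sum_{\ell=k-n}^{k}B\{n+\ell,k\}\,A[k,\ell]=\frac{2\pi^n}{n!},\qquad n\geq 0.
\end{equation}
In the same way, the recursion defining $Q_k$ shows that, for $k\geq 2$, $\ell\in\ZZ$ and $m\geq 0$,
\begin{align}
A[k,\ell]&=A[k-2,\ell]+(k-1)^2A[k-2,\ell-2],\label{eq:RecA}\\
B\{m,k-2\}&=B\{m,k\}+(k-1)^2B\{m+2,k\}.\label{eq:RecB}
\end{align}
These two recurrences were found in \cite{KZero}, and \eqref{eq:Convolution} is obtained differently in \cite[Section 1.2]{KFaces}.

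\subsection{The expected spherical intrinsic volumes}

We can now identify the constants in Proposition \ref{prop:Factor}. In \cite[Section 5.3]{KT} the resulting formula is deduced, for $n\geq d+1$, from the $f$-vector. Our proof relies on the remaining values $n\leq d$.

\begin{theorem}\label{thm:IntVol}
Let $d\geq 1$, $n\geq 0$ and $\ell\in\{0,1,\ldots,d\}$. Then
$$
\bE v_\ell(W_{n,d})=\frac{n!}{2\pi^n}\,B\{n+\ell,d\}\,A[d,\ell].
$$
\end{theorem}
\begin{proof}
Put $j=d-\ell$. For $n\geq j$, the substitution $x=\pi-\theta$ shows that
$$
\bE\Big[\Big(1-\frac{\Theta}{\pi}\Big)^{n-j}\Big]=\frac{(n-j)!}{\pi^{n-j}}\,\frac{B\{n+\ell,d\}}{B\{d,d\}}.
$$
Proposition \ref{prop:Factor} thus takes the form
\begin{equation}\label{eq:Unknown}
\bE v_\ell(W_{n,d})=\frac{n!}{2\pi^n}\,B\{n+\ell,d\}\,a_\ell\qquad\text{with}\qquad a_\ell=\frac{2\pi^j\,\bE\Gamma_j}{j!\,B\{d,d\}},
\end{equation}
and $a_\ell$ does not depend on $n$. This also holds for $0\leq n<j$, since then $W_{n,d}$ has no $\ell$-faces and $B\{n+\ell,d\}=0$.

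If $n\leq d$, the polar cone $\pos\{u_1,\ldots,u_n\}$ lies in a hyperplane of $\RR^{d+1}$, so that $v_{-1}(W_{n,d})=0$. Taking expectations in \eqref{eq:SumOne} gives
$$
\sum_{\ell=d-n}^{d}B\{n+\ell,d\}\,a_\ell=\frac{2\pi^n}{n!},\qquad n\in\{0,1,\ldots,d\}.
$$
The coefficient of $a_{d-n}$ is $B\{d,d\}>0$, so these equations determine $a_d,a_{d-1},\ldots,a_0$ one after the other. By \eqref{eq:Convolution}, the numbers $A[d,\ell]$ satisfy the same equations. Hence $a_\ell=A[d,\ell]$.
\end{proof}

\begin{remark}
The proof gives the array $A$ a geometric meaning. Since $\Gamma_0=1$, we see from \eqref{eq:Unknown} that $\bE\Gamma_j=j!\,\pi^{-j}A[d,d-j]/A[d,d]$. This is the mean solid angle of the cone spanned by $j\leq d$ independent uniform points on a half-sphere of $\SSd$.
\end{remark}

\subsection{The $f$-vector of weighted typical spherical faces}

We arrive at \cite[Theorem 5.1]{KT}.

\begin{theorem}\label{thm:fVector}
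Let $d\geq 1$, $n\geq d+1$ and $0\leq\ell<k\leq d$. In the tessellation of $\SSd$ by $n$ independent uniform great hyperspheres, the weighted typical spherical $k$-face satisfies
\begin{align*}
\bE f_\ell(W_{n,d}^{(k)})&=\frac{(n-d+k)!\,\pi^{d-\ell-n}}{(k-\ell)!}\\
&\qquad\times\sum_{s=0}^{\lfloor\ell/2\rfloor}B\{n-d+k,k-2s\}\,(k-2s-1)^2A[k-2s-2,k-\ell-2],
\end{align*}
with the convention that $0^2A[-1,-1]=2/\pi$.
\end{theorem}
\begin{proof}
Put $m=n-d+k$ and $j=k-\ell$, so that $1\leq j\leq k<m$. By Proposition \ref{prop:Section} we may work in $\mathbb{S}^k$ and count the $(k-j)$-faces of $W_{m,k}$. The last $j$ of the $m$ hyperspheres intersect in a uniform great subsphere $L$ of dimension $k-j$, which is independent of $W_{m-j,k}$. They determine a face precisely if the set $W_{m,k}\cap L=W_{m-j,k}\cap L$ is non-empty. Since $m-j\geq 1$, the cell $W_{m-j,k}$ is not a great subsphere. Exchangeability, the Crofton formula \eqref{eq:Crofton} and Theorem \ref{thm:IntVol} now yield
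\begin{equation}\label{eq:FirstForm}
\begin{split}
\bE f_\ell(W_{n,d}^{(k)})&=\binom{m}{j}\,\bP(W_{m-j,k}\cap L\neq\varnothing)=2\binom{m}{j}\sum_{s\geq 0}\bE v_{j+2s}(W_{m-j,k})\\
&=\frac{m!\,\pi^{j-m}}{j!}\sum_{s\geq 0}B\{m+2s,k\}\,A[k,j+2s].
\end{split}
\end{equation}
The prefactor is the one in the theorem, because $j-m=d-\ell-n$.

It remains to rewrite the sum. With $m$ and $j$ fixed, consider the finite sums
$$
\Sigma_r=\sum_{s\geq 0}B\{m+2s,r\}\,A[r,j+2s],\qquad r\geq 0.
$$
For $r\geq 2$ we apply \eqref{eq:RecA}, shift the summation index in the second of the two resulting sums, and then apply \eqref{eq:RecB}. This gives
\begin{align*}
\Sigma_r&=B\{m,r\}(r-1)^2A[r-2,j-2]\\
&\qquad+\sum_{s\geq 0}\big(B\{m+2s,r\}+(r-1)^2B\{m+2s+2,r\}\big)A[r-2,j+2s]\\
&=B\{m,r\}(r-1)^2A[r-2,j-2]+\Sigma_{r-2}.
\end{align*}
We use this for $r=k,k-2,\ldots$ as long as $r\geq\max\{j,2\}$. The remainder is a sum $\Sigma_r$ with $r<j$, which vanishes, unless $j=1$ and $k$ is odd. In that case it is $\Sigma_1=B\{m,1\}A[1,1]=\frac{2}{\pi}B\{m,1\}$, which is the term covered by the convention. In both cases,
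$$
\Sigma_k=\sum_{s=0}^{\lfloor(k-j)/2\rfloor}B\{m,k-2s\}\,(k-2s-1)^2A[k-2s-2,j-2].
$$
Inserting this into \eqref{eq:FirstForm} proves the theorem.
\end{proof}

\begin{remark}
Formula \eqref{eq:FirstForm} is already explicit, and the second half of the proof only brings it into the form chosen in \cite{KT}. The equivalence of the two forms is due to Kabluchko \cite[Section 1]{KFaces}, who used it to deduce \eqref{eq:FirstForm} for the polar cone from \cite{KZero}. The first equality in \eqref{eq:FirstForm} is the Efron-type identity of \cite{HugSchneider,KMTT}.
\end{remark}

\begin{thebibliography}{30}\small

\bibitem{BHRS}
B\'ar\'any, I., Hug, D., Reitzner, M. and Schneider, R.: Random points in halfspheres. Random Structures Algorithms \textbf{50}, 3--22 (2017).

\bibitem{CoverEfron}
Cover, T.M. and Efron, B.: Geometrical probability and random points on a hypersphere. Ann. Math. Stat. \textbf{38}, 213--220 (1967).

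\bibitem{GKT}
Gusakova, A., Kabluchko, Z. and Th\"ale, C.: Poisson hyperplanes in constant curvature spaces. arXiv: 2611.37145.

\bibitem{HugSchneider}
Hug, D. and Schneider, R.: Random conical tessellations. Discrete Comput. Geom. \textbf{56}, 395--426 (2016).

\bibitem{KZero}
Kabluchko, Z.: Expected $f$-vector of the Poisson zero polytope and random convex hulls in the half-sphere. Mathematika \textbf{66}, 1028--1053 (2020).

\bibitem{KAngles}
Kabluchko, Z.: Angles of random simplices and face numbers of random polytopes. Adv. Math. \textbf{380}, article 107612 (2021).

\bibitem{KFaces}
Kabluchko, Z.: On expected face numbers of random beta and beta$'$ polytopes. arXiv: 2107.06655.

\bibitem{KMTT}
Kabluchko, Z., Marynych, A., Temesvari, D. and Th\"ale, C.: Cones generated by random points on half-spheres and convex hulls of Poisson point processes. Probab. Theory Related Fields \textbf{175}, 1021--1061 (2019).

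\bibitem{KT}
Kabluchko, Z. and Th\"ale, C.: Faces in random great hypersphere tessellations. Electron. J. Probab. \textbf{26}, article 3, 1--35 (2021). arXiv: 2005.01055.

\bibitem{KTZ}
Kabluchko, Z., Th\"ale, C. and Zaporozhets, D.: Beta polytopes and Poisson polyhedra: $f$-vectors and angles. Adv. Math. \textbf{374}, article 107333 (2020).

\bibitem{SW}
Schneider, R. and Weil, W.: {\em Stochastic and Integral Geometry}. Springer (2008).

\end{thebibliography}

\end{document}
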